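\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A short proof of the asymptotics of the persistence exponents of
integrated fractional Brownian motion and the Riemann-Liouville process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada and Kilian proved that the persistence exponent of integrated
fractional Brownian motion is continuous in the Hurst parameter $H$ and
asymptotic to $\min(H,1-H)$ at both ends of $(0,1)$. We give a short proof,
with a rate of convergence, that uses only classical Gaussian inequalities.
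The Dembo-Mukherjee continuity theorem is replaced by a one-sided Slepian
comparison, which is applied in both directions. We also reprove the companion
theorem on the Riemann-Liouville process and show that its exponent is of exact
order $H^{-2}$ as $H\to0$.
\end{abstract}

\section{Introduction and main results}

Persistence problems ask how unlikely it is for a random process to remain
below a fixed level for a long time. A self-similar process $(X_t)_{t\ge0}$ is
said to have \emph{persistence exponent} $\theta$ if
\begin{equation}\label{eq:poly}
\Prob(X_t<1\ \forall t\in[0,T])=T^{-\theta+o(1)},\qquad T\to\infty.
\end{equation}
For Brownian motion $B$, the reflection principle gives $\theta=1/2$. Without a
Markov structure few exponents are known explicitly; see the surveys
\cite{AS,BMS}. This note concerns two Gaussian families for which one can at
least describe how the exponent depends on the parameter.

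The first is integrated fractional Brownian motion,
\[
I^H_t:=\int_0^tB^H_s\dd s,\qquad H\in(0,1),
\]
where the fractional Brownian motion (FBM) $B^H$ is the centered Gaussian
process with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Denote the
exponent of $I^H$ by $\theta_I(H)$. The only known value is $\theta_I(1/2)=1/4$,
see \cite{Sinai}. Throughout, we write
\[
h:=\min(H,1-H).
\]
Molchan and Khokhlov \cite{MK} conjectured that $\theta_I(H)=H(1-H)$. Molchan
proved $h/2\le\theta_I(H)\le h$ in \cite{M12,M18}, and has recently argued
against the conjecture in \cite{M25}. The following is Theorem~1 of Aurzada and
Kilian \cite{AK}, to which we add an error term.

\begin{theorem}\label{thm:I}
The exponent $\theta_I$ is a continuous function on $(0,1)$, and
\[
\theta_I(H)=h\,\bigl(1+O(h^{1/3})\bigr),\qquad h\to0.
\]
In particular, $\theta_I(H)/H\to1$ as $H\to0$ and $\theta_I(H)/(1-H)\to1$ as
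$H\to1$.
\end{theorem}

The second family consists of the Riemann-Liouville processes
\[
R^H_t:=\int_0^t(t-s)^{H-1/2}\dd B_s,\qquad H>0,
\]
with exponents $\theta_R(H)$. Theorem~2 of \cite{AK} states that $\theta_R$ is
continuous, that $\liminf_{H\to0}H\theta_R(H)>0$, and that
$H^2\theta_R(H)\le14^2$ for $H<1/2$. Molchan \cite[Statement~1.5]{M25} raised
the lower bound to the order $H^{-2}/\ln(1/H)$. Our second theorem contains
these statements and removes the logarithm.

\begin{theorem}\label{thm:R}
The exponent $\theta_R$ is a continuous function on $(0,\infty)$. There is a
constant $c>0$ such that, for all $H\in(0,1/2)$,
\begin{itemize}
\item[(a)] $\theta_R(H)\ge c\,H^{-2}$ and
\item[(b)] $\theta_R(H)\le64\,H^{-2}$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:I} in \cite{AK} passes to a stationary process and
shows that, after time is rescaled by $h$, its correlation function converges
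pointwise to $e^{-\tau}$. Convergence of the exponents then comes from the
continuity theorem of Dembo and Mukherjee \cite{DM}, in the form given in
\cite{AM}, whose hypotheses are verified by estimating binomial series. The
extension to other orders of integration in \cite{M25} relies on the same
theorem. We keep the rescaling and the limit found in \cite{AK}, but we use
neither the continuity theorem nor any earlier estimate of an exponent. The only
exponent taken as known is that of Brownian motion.

The next subsection explains the method and states two general lemmas, which are
proved in Section~\ref{sec:gsp}. Theorem~\ref{thm:I} is proved in
Section~\ref{sec:I} and Theorem~\ref{thm:R} in Section~\ref{sec:R}.

\subsection*{Passage to stationary processes; idea of the proofs}

By a GSP we mean a centered Gaussian stationary process $Z$ with unit variance
and continuous paths. Its correlation function $r(\tau)=\E[Z_0Z_\tau]$ is
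regarded as a function of $\tau\ge0$. For $u\in\R$, put
\[
\theta(r,u):=-\lim_{T\to\infty}\frac1T\ln\Prob(Z_\tau\le u\ \forall\tau\in[0,T]),
\qquad\theta(r):=\theta(r,0).
\]
If $X$ is a continuous centered Gaussian process, self-similar of index
$\gamma>0$ and with $\sigma^2=\E X_1^2>0$, then its \emph{Lamperti transform}
$Z_\tau:=\sigma^{-1}e^{-\gamma\tau}X_{e^\tau}$ is a GSP. The first lemma
collects facts that are essentially known (cf.\ \cite{LS,M08,FFM}); we include
the short proof.

\begin{lemma}\label{lem:basic}
Let $Z$ be a GSP with correlation function $r\ge0$.
\begin{itemize}
\item[(a)] The limit $\theta(r,u)$ exists, is convex in $u$, and satisfies
\begin{equation}\label{eq:unit}
\theta(r,u)\le-\ln\Prob(Z_\tau\le u\ \forall\tau\in[0,1])<\infty.
\end{equation}
It is nonincreasing in $r$ and in $u$, and
$\theta(r(\lambda\,\cdot),u)=\lambda\theta(r,u)$ for $\lambda>0$.
\item[(b)] If $Z$ is the Lamperti transform of $X$, then \eqref{eq:poly} holds
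with $\theta=\theta(r)$.
\end{itemize}
\end{lemma}

The Lamperti transform of Brownian motion has correlation function
$e^{-\tau/2}$. Hence the Ornstein-Uhlenbeck correlation function $e^{-\tau}$ has
exponent $1$.

Our main tool is the following stable version of Slepian's inequality.

\begin{lemma}\label{lem:compare}
Let $K>0$, $\alpha\in(0,1]$, and $g(\tau):=(1-K\tau^\alpha)_+$. There is a
constant $C=C(K,\alpha)$ such that, for all correlation functions
$r,\tilde r\ge g$ of GSPs and all $\eps\in(0,1/2]$,
\[
r\ge(1-\eps)\,\tilde r\qquad\Longrightarrow\qquad
\theta(r)\le\theta(\tilde r)+C\eps^{1/3}.
\]
\end{lemma}

This lemma is easy because it only bounds a persistence probability from
\emph{below}, and for that it suffices to exhibit one way of staying negative.
Under pointwise convergence of correlations one also needs a bound from
\emph{above}, which requires decoupling distant time intervals. The observation
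behind this note is that in Theorem~\ref{thm:I} the \emph{ratio} of the rescaled
correlation function to $e^{-\tau}$ tends to $1$ \emph{uniformly} on
$[0,\infty)$. This property is symmetric in the two functions. So
Lemma~\ref{lem:compare} can be applied a second time with their roles exchanged,
and no decoupling is needed.

The ingredients of the lemma have precedents. The GSP with correlation function
$g$ is, up to a time scale, the fractional Slepian process, proposed as a
reference process in \cite{M12}. Absorbing a small independent summand by a
small change of level is a familiar device; for continuity in the level and
under small spectral perturbations see Feldheim, Feldheim, and Mukherjee
\cite{FFM}, who also note that log-concavity makes the related ball exponent
convex in the level.

\section{Proofs for general stationary processes}\label{sec:gsp}

We use three classical facts about centered Gaussian vectors $X,Y$; see
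\cite{Lifshits} and \cite[Theorem~5.8]{BLM}. They extend to continuous processes
on compact sets by approximation along a countable dense subset.

\begin{itemize}
\item \emph{Slepian's inequality.} If $\E X_i^2=\E Y_i^2$ and
$\E X_iX_j\ge\E Y_iY_j$ for all $i,j$, then
$\Prob(X_i\le u_i\ \forall i)\ge\Prob(Y_i\le u_i\ \forall i)$ for all real $u_i$.
In particular, if $X$ has nonnegative correlations, any two events of the form
$\{X_i\le u_i\ \forall i\in J\}$ are nonnegatively correlated.
\item \emph{Log-concavity.} Gaussian measures are log-concave. In particular,
$u\mapsto\Prob(\max_iX_i\le u)$ is a log-concave function.
\item \emph{Concentration.} If $M=\max_iX_i$ and $\E X_i^2\le\sigma^2$ for all
$i$, then $\Prob(\pm(M-\E M)\ge v)\le e^{-v^2/(2\sigma^2)}$ for $v\ge0$ and
either sign. For a continuous process on a compact set, $\E M$ is finite.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
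(a) Let $p(T,u):=\Prob(Z_\tau\le u\ \forall\tau\in[0,T])$. By continuity of the
paths, $p(T,u)>0$ for small $T$, and by Slepian's inequality,
$p(T+T',u)\ge p(T,u)\,p(T',u)$. So $-\ln p(T,u)$ is finite, nondecreasing and
subadditive in $T$, which gives the existence of the limit and \eqref{eq:unit}.
Each function $-\ln p(T,\cdot)$ is convex, hence so is $\theta(r,\cdot)$.
Monotonicity in $r$ is Slepian's inequality, and the remaining claims are
immediate from the definition.

(b) Given $u>0$, choose $\tau_0$ so large that $\sigma^{-1}e^{-\gamma\tau_0}\le u$
and that $q:=\Prob(X_t\le1/2\ \forall t\in[0,e^{-\tau_0}])$ is positive; this is
possible as $X_0=0$. For $T>\tau_0$, using Slepian's inequality on the left,
\[
q\,p(T+\tau_0,0)\le\Prob(X_t<1\ \forall t\in[0,e^T])\le p(T-\tau_0,u).
\]
The outer terms decay at the exponential rates $\theta(r)$ and $\theta(r,u)$.
A finite convex function on $\R$ is continuous, so letting $u\downarrow0$
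finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The function $g$ is continuous and convex on $[0,\infty)$ and decreases from $1$
to $0$. By P\'olya's criterion it is a correlation function, and by Kolmogorov's
criterion it belongs to a GSP $S$. We claim that
\begin{equation}\label{eq:split}
r(\tau)\ \ge\ (1-\eps)\,\tilde r(\tau)+(\eps-K\tau^\alpha)_+
\ =\ (1-\eps)\,\tilde r(\tau)+\eps\,g(\eps^{-1/\alpha}\tau).
\end{equation}
If $K\tau^\alpha\ge\eps$, this is the hypothesis. Otherwise the right-hand side
is at most $1-K\tau^\alpha\le r(\tau)$.

The right-hand side of \eqref{eq:split} is the correlation function of
\[
\sqrt{1-\eps}\;\tilde Z_\tau+\sqrt\eps\;S_{\eps^{-1/\alpha}\tau},
\]
where $\tilde Z$ is a GSP with correlation function $\tilde r$, independent of
$S$. This process is nonpositive as long as $\tilde Z\le-u$ and $S\le v$, where
$u:=\eps^{1/3}$ and $v:=\eps^{-1/6}/2$. Slepian's inequality and independence
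therefore give
\[
\theta(r)\le\theta(\tilde r,-u)+\eps^{-1/\alpha}\,\theta(g,v).
\]
By convexity and $\tilde r\ge g$, the first term satisfies
\[
\theta(\tilde r,-u)\le(1-u)\,\theta(\tilde r)+u\,\theta(\tilde r,-1)
\le\theta(\tilde r)+\eps^{1/3}\,\theta(g,-1).
\]
By \eqref{eq:unit} and concentration of $\max_{[0,1]}S$, we have
$\theta(g,v)\le C'e^{-v^2/4}$ for all $v\ge0$, with $C'=C'(K,\alpha)$. So the
second term is at most $C'\eps^{-1/\alpha}\exp(-\eps^{-1/3}/16)=O(\eps^{1/3})$.
\end{proof}

\section{Proofs for integrated FBM}\label{sec:I}

Let $\rho_H$ be the correlation function of the Lamperti transform of $I^H$. From
now on we abbreviate $x:=e^{-\tau}\in(0,1]$. Formula \eqref{eq:rho} below is a
rearrangement of the expression in \cite{M08}; a hypergeometric form of the same
splitting into two terms appears in \cite{M25}. For $(H,x)\in[0,1]^2$, let
\[
a_H(x):=(1+H)\int_0^1(1-s)(1-sx)^{2H}\dd s,\qquad
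b_H(x):=\frac12+\frac{1-x}{2+4H}.
\]
Both functions are continuous on $[0,1]^2$. They are nonincreasing in $x$ and
equal $1/2$ at $x=1$, so both are at least $1/2$.

\begin{lemma}\label{lem:rho}
For all $H\in(0,1)$ and $\tau\ge0$,
\begin{equation}\label{eq:rho}
\rho_H(\tau)=x^{1-H}a_H(x)+x^Hb_H(x)\ \ge\ e^{-\tau/2}.
\end{equation}
Moreover, there is an absolute constant $C_0$ such that, if $h\le1/4$,
\begin{equation}\label{eq:ratio}
\sup_{\tau\ge0}\,\bigl|e^{h\tau}\rho_H(\tau)-1\bigr|\le C_0h.
\end{equation}
\end{lemma}

\begin{proof}
Put $p:=2+2H$. Integrating the covariance of FBM over $[0,x]\times[0,1]$ gives
\[
2p(p-1)\,\E[I^H_xI^H_1]=\bigl[(1-x)^p-1+px\bigr]+x^{p-1}(p-x).
\]
Thus $\E(I_1^H)^2=1/p$ and $\rho_H(\tau)=p\,x^{-1-H}\,\E[I^H_xI^H_1]$. By Taylor's
formula, the term in square brackets equals
$p(p-1)x^2\int_0^1(1-s)(1-sx)^{2H}\dd s$. This proves the identity in
\eqref{eq:rho}, and the inequality follows from $(x^{1-H}+x^H)/2\ge\sqrt x$.

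By \eqref{eq:rho},
\[
e^{h\tau}\rho_H(\tau)=
\begin{cases}
x^{1-2h}a_H(x)+b_H(x),& H\le1/4,\\
a_H(x)+x^{1-2h}b_H(x),& H\ge3/4.
\end{cases}
\]
At $H=0$ and $H=1$, respectively, the right-hand side is identically $1$:
\begin{align*}
x\,a_0(x)+b_0(x)&=\frac x2+\Bigl(1-\frac x2\Bigr)=1,\\
a_1(x)+x\,b_1(x)&=\Bigl(1-\frac{2x}3+\frac{x^2}6\Bigr)+\frac{x(4-x)}6=1.
\end{align*}
Its derivative in $H$ is bounded uniformly in $x\in(0,1]$ and $h\le1/4$, because
$|\ln(1-sx)|\le|\ln(1-s)|$ is integrable in $s$ and
$x^{1-2h}|\ln x|\le\sqrt x\,|\ln x|\le1$. The mean value theorem gives
\eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
By \eqref{eq:rho} and Lemma~\ref{lem:basic}, the exponent $\theta_I(H)$ exists and
equals $\theta(\rho_H)$.\medskip

\emph{The cases $H\to0$ and $H\to1$.} Let $h\le1/4$ be so small that
$\eps:=C_0h\le1/2$. Put $r(\tau):=\rho_H(\tau/h)$ and $\tilde r(\tau):=e^{-\tau}$,
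so that $\theta(r)=\theta_I(H)/h$ and $\theta(\tilde r)=1$. By \eqref{eq:ratio},
\[
r\ge(1-\eps)\,\tilde r\qquad\text{and}\qquad\tilde r\ge(1-\eps)\,r.
\]
For $\tau\le1$, \eqref{eq:ratio} and \eqref{eq:rho} yield
\[
1-r(\tau)\le\min\bigl(\tau+C_0h,\ \tau/h\bigr)\le(1+C_0)\sqrt\tau,
\]
where we use the first entry of the minimum if $h\le\sqrt\tau$ and the second
otherwise. Hence $r$, like $\tilde r$, dominates $(1-(1+C_0)\sqrt\tau)_+$. Two
applications of Lemma~\ref{lem:compare} give
\[
\bigl|\theta_I(H)/h-1\bigr|\le C\,(C_0h)^{1/3}.
\]

\emph{Continuity.} Let $H$ and $H'$ both tend to $H_0\in(0,1)$, and put
$\lambda:=\max\bigl(\frac H{H'},\frac{1-H}{1-H'}\bigr)$. Then $\lambda\ge1$ and
$\lambda\to1$, so $x^\lambda\to x$ uniformly on $[0,1]$. Since $a$ and $b$ are
uniformly continuous and at least $1/2$, \eqref{eq:rho} gives
\[
\rho_{H'}(\lambda\tau)\le x^{1-H}a_{H'}(x^\lambda)+x^Hb_{H'}(x^\lambda)
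=(1+o(1))\,\rho_H(\tau)
\]
uniformly in $\tau\ge0$. Once $\lambda\le2$, both $\rho_H(\tau)$ and
$\rho_{H'}(\lambda\tau)$ dominate $(1-\tau)_+$, and Lemma~\ref{lem:compare} yields
$\theta_I(H)\le\lambda\theta_I(H')+o(1)$. The choice $H'=H_0$ shows upper
semicontinuity at $H_0$, and the choice $H=H_0$ shows lower semicontinuity.
\end{proof}

\section{Proofs for Riemann-Liouville processes}\label{sec:R}

Let $V_\tau:=\sqrt{2H}\,e^{-H\tau}R^H_{e^\tau}$ be the Lamperti transform of $R^H$
and $r_H$ its correlation function. The It\^o isometry for $\E[R^H_xR^H_1]$ and
the substitution $s=xy$ give
\begin{equation}\label{eq:r}
r_H(\tau)=\sqrt x\,F_H(x),\qquad
F_H(x):=2H\int_0^1\bigl((1-y)(1-xy)\bigr)^{H-1/2}\dd y.
\end{equation}
The function $F$ is positive and, by dominated convergence, continuous in
$(H,x)\in(0,\infty)\times[0,1]$.

\begin{lemma}\label{lem:r}
For all $H>0$, we have $r_H(\tau)\ge(1-\tau^{\min(2H,1)})_+$. If $H<1/2$, then
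$r_H$ is decreasing and
\[
r_H(1)\ge H,\qquad\int_0^\infty r_H(\tau)\dd\tau\le4\pi H,\qquad
\E(V_\tau-V_0)^2\ge(1-e^{-\tau})^{2H}.
\]
\end{lemma}

\begin{proof}
If $H\ge1/2$, then $F_H(x)\ge F_H(1)=1$, so $r_H(\tau)\ge e^{-\tau/2}\ge1-\tau$.
Let $H<1/2$. Replacing $1-y$ by the larger number $1-xy$ in \eqref{eq:r}, we get
\[
r_H(\tau)\ge x^{-1/2}\bigl(1-(1-x)^{2H}\bigr)\ge1-\tau^{2H}.
\]
The integrand in \eqref{eq:r} increases with $x$ and lies between $1$ and
$((1-y)(1-x))^{-1/2}$. Hence $r_H$ is decreasing, $r_H(1)\ge2He^{-1/2}\ge H$, and
$\int_0^\infty r_H\le4H\int_0^1(x(1-x))^{-1/2}\dd x=4\pi H$. Finally, $V_0$ is
determined by $(B_s)_{s\le1}$, and the conditional variance of $V_\tau$ given
$(B_s)_{s\le1}$ is $(1-e^{-\tau})^{2H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
By Lemma~\ref{lem:basic}, $\theta_R(H)$ exists and equals $\theta(r_H)$.\medskip

\emph{Continuity.} As $H\to H_0>0$, the ratio $r_H/r_{H_0}=F_H/F_{H_0}$ tends to
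$1$ uniformly. For $H\ge H_0/2$, Lemma~\ref{lem:r} gives
$r_H(\tau)\ge(1-\tau^{\min(H_0,1)})_+$. Two applications of
Lemma~\ref{lem:compare} show that $\theta_R(H)\to\theta_R(H_0)$.\medskip

\emph{Part (a).} Let $J_j:=[(j-1)H,jH]$ and $m:=\E\max_{J_1}V\ge0$. The variable
\[
M:=\sum_{j=1}^N\max_{J_j}V=\max_{t_1\in J_1,\dots,t_N\in J_N}\ \sum_{j=1}^NV_{t_j}
\]
has mean $Nm$. It is the maximum of a centered Gaussian process whose variances
are, by Lemma~\ref{lem:r}, at most
\[
N\Bigl(3+2\sum_{i\ge1}r_H(iH)\Bigr)\le N(3+8\pi)\le29N.
\]
If $V\le0$ on $[0,NH]$, then $M\le0$, and concentration gives
$\Prob(M\le0)\le e^{-Nm^2/58}$. Therefore $\theta_R(H)\ge m^2/(58H)$.

It remains to bound $m$ from below, which we do as for FBM in \cite{BMNZ}.
Sudakov's minoration \cite{Lifshits} states that $n$ jointly Gaussian centered
variables with mutual $L^2$-distances at least $\delta$ have expected maximum at
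least $c_0\delta\sqrt{\ln n}$, where $c_0>0$ is absolute. Take
$n:=\lceil e^{1/H}\rceil\le2e^{1/H}$ and the variables $V_{iH/n}$, $1\le i\le n$.
By Lemma~\ref{lem:r}, their distances are at least
\[
(1-e^{-H/n})^H\ge\bigl(H/(2n)\bigr)^H\ge e^{-1}(H/4)^H\ge1/10.
\]
Hence $m\ge c_0H^{-1/2}/10$, and (a) follows.\medskip

\emph{Part (b).} We use the standard comparison with a Gaussian process on a
tree. Let $k:=\lceil2^{1/H}\rceil$, and note that $k\le e^{1/H}$ because $H<1/2$.
Define $\sigma_n\ge0$ by
\[
\sigma_0^2:=r_H(1),\qquad\sigma_n^2:=r_H(k^{-n})-r_H(k^{1-n}),\quad n\ge1.
\]
Then $\sum_{n\ge0}\sigma_n^2=1$. Lemma~\ref{lem:r} gives $\sigma_0^2\ge H$ and
$\sigma_n^2\le k^{2H(1-n)}\le4^{1-n}$ for $n\ge1$. With independent standard
normal variables $\xi_{n,j}$, $0\le j<k^n$, put
\[
Y_t:=\sum_{n\ge0}\sigma_n\,\xi_{n,\lfloor k^nt\rfloor}
\qquad\text{for rational }t\in[0,1).
\]
For $s\ne t$, let $n$ be the largest index with
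$\lfloor k^ns\rfloor=\lfloor k^nt\rfloor$. Then $|t-s|<k^{-n}$, so
$\E Y_sY_t=r_H(k^{-n})\le r_H(|t-s|)$. By \eqref{eq:unit} and Slepian's
inequality,
\[
e^{-\theta_R(H)}\ge\Prob(V_\tau\le0\ \forall\tau\in[0,1])\ge\Prob(Y_t\le0\ \forall t).
\]
The event that $\xi_{n,j}\le2n/\sqrt H$ for all $n\ge1$ and all $j$ fails with
probability at most
\[
\sum_{n\ge1}k^ne^{-2n^2/H}\le\sum_{n\ge1}e^{-n/H}\le\frac12.
\]
On this event, $Y_t\le\sigma_0\xi_{0,0}+8/\sqrt H$ for all $t$, since
$\sum_{n\ge1}n2^{1-n}=4$. So $Y\le0$ if in addition $\xi_{0,0}\le-v$, where
$v:=8/H\ge16$. By independence,
\[
e^{-\theta_R(H)}\ge\frac12\,\Prob(\xi_{0,0}\le-v)
\ge\frac{e^{-(v+1)^2/2}}{2\sqrt{2\pi}}\ge e^{-v^2}=e^{-64/H^2}.\qedhere
\]
\end{proof}

The upper bound in \cite{AK}, credited there to Molchan, rests instead on the
estimate $\theta((1-\tau^{2H})_+)\le49H^{-2}$ from \cite{M12}. Quoting that
estimate together with Lemma~\ref{lem:r} would lower the constant in (b) from
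$64$ to $49$.

\end{document}
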